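# A polygon proof that the Ingleton and Dougherty–Freiling–Zeger inequalities are insufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Grant and Kern proved that some polymatroid satisfies all Ingleton and Dougherty–Freiling–Zeger inequalities but lies outside the closed convex cone generated by the representable polymatroids. We give a one-page proof that uses only dimension counting. The polymatroid is defined by counting diagonals of a hexagon. Replacing the hexagon by an $n$-gon handles all linear rank inequalities in fewer than $n$ variables, over any field.

## 1. Introduction

A *polymatroid* on a finite set $E$ is a monotone submodular function $f:2^E\to\mathbb R$ with $f(\emptyset)=0$. It is *representable over a field* $\mathbb F$ if there are subspaces $V_i$ ($i\in E$) of a finite-dimensional $\mathbb F$-vector space such that
$$f(S)=\dim V_S,\qquad\text{where } V_S=\sum_{i\in S}V_i .$$
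It is *cc-representable* if it lies in the closed convex cone generated by the representable polymatroids on $E$, with all fields allowed.

A *linear rank inequality in $k$ variables* is a homogeneous linear inequality that holds for all representable polymatroids on $\{1,\dots,k\}$. A function $f$ on $2^E$ *satisfies* it if, for all $A_1,\dots,A_k\subseteq E$, it holds for the induced function
$$\alpha\longmapsto f\Big(\bigcup_{i\in\alpha}A_i\Big),\qquad \alpha\subseteq\{1,\dots,k\}.$$
Monotonicity and submodularity are linear rank inequalities in two and three variables. Ingleton's inequality [6] has four variables. The inequalities of Dougherty, Freiling and Zeger (DFZ) [4] have five.

We reprove the following result.

**Theorem A** (Chan, Grant and Kern [3, Theorem 4 and Section VI]). *There is a polymatroid that satisfies the Ingleton and DFZ inequalities and is not cc-representable. Consequently, some linear rank inequality is not implied by these inequalities and the polymatroid axioms.*

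Non-representability alone is not enough here. For example, the direct sum of the Fano and non-Fano matroids is not representable, but it lies in the cone.

### Previous proofs

- **Chan, Grant and Kern [3]** truncate the direct sum of two matroids that require different characteristics. Their proof uses network coding capacity bounds, approximation lemmas and compactness. For the DFZ inequalities it also uses the computed extreme rays of the five-variable cone. Their extension to $k$ variables [3, Theorem 8] is conditional.
- **Kinser [7]** and **Dougherty, Freiling and Zeger [4]** proved that new inequalities appear at every number of variables beyond four. Kinser's is the simplest earlier argument I know. He gives an explicit polymatroid violating his inequality, and represents the relevant induced functions by a case analysis ending in a five-row table. The rank verifications are left to the reader. He separately proves that his inequality is not a sum of other valid inequalities.
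- **Mayhew, Newman and Whittle [8]** rule out finite axiomatizations of representability in a logic that includes rank inequalities. They use Kinser's inequalities, truncated transversal matroids, circuit-hyperplane relaxations and general position over infinite fields.
- **Sun [9]** recently proved that the cone is not polyhedral on 20 or more elements. This deeper result also implies Theorem A, with a much longer proof.

### What is new

The contribution is a construction that makes the proof short. All the representations needed come from one family of arrangements, whose entire rank function is computed in two cases. The proof uses no general position, limiting argument or computer calculation, and it invokes no earlier theorem. Even the polymatroid axioms need no separate check.

Fix $n\ge4$ and let $E=\{0,1,\dots,n\}$. Regard $1,\dots,n$ as the *vertices* of a polygon with *sides*
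$$e_1=\{1,2\},\quad\dots,\quad e_{n-1}=\{n-1,n\},\quad e_n=\{n,1\}.$$
The other pairs of vertices are *diagonals*. The element $0$ is not a vertex. For $S\subseteq E$, let $c(S)$ be the number of diagonals that meet $S$, and define
$$
h(S)=2c(S)+g(S),\qquad
g(S)=\begin{cases}
0&\text{if } S=\emptyset,\\
1&\text{if } \emptyset\ne S\subseteq e_i\text{ for some } i<n,\\
2&\text{otherwise.}
\end{cases}
$$
In particular, $g=1$ on every vertex and every side, except that $g(e_n)=2$.

**Theorem 1.**

(a) *If $k<n$, the function induced from $h$ by any $A_1,\dots,A_k\subseteq E$ is representable over every field.*

(b) *The function $h$ violates a linear rank inequality.*

**Deduction of Theorem A.** By (a), $h$ satisfies every linear rank inequality in fewer than $n$ variables. For $n=6$, it is therefore a polymatroid satisfying the Ingleton and DFZ inequalities. The inequality in (b) defines a closed half-space that contains the whole cone and does not contain $h$. ∎

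Larger $n$ gives the same conclusion for any bounded number of variables, unconditionally.

**Borrowed ideas.** The inequality used for (b) is due to Dougherty, Freiling and Zeger [4, Section 3]. We prove it by successive intersections, as Kinser does for his inequality. The use of nearly representable polymatroids appears in [7], where it is credited to Derksen. The idea that a short formula must miss one of many possible repairs is used in [8]. The vectors we put on the diagonals form the standard secret sharing scheme with one independent sharing per minimal qualified set [2]. The underlying obstruction is that a two-colouring of a cycle cannot change colour exactly once, which is familiar from the cut polytope [1].

## 2. Proof of Theorem 1

**Lemma 2.** *For every field and every $j\in\{1,\dots,n\}$, there is a polymatroid $r_j$, representable over that field, with $r_j(S)=h(S)$ for all $S\ne e_j$.*

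*Proof.* Take a vector space with a basis consisting of two vectors $x,y$ and two further vectors $x_d,y_d$ for each diagonal $d$. Hand out vectors as follows.

- The element $0$ receives $x$ and $y$.
- For each diagonal $d$, one end receives $x_d,\ y_d$, and the other end receives $x_d+x,\ y_d+y$.
- Each vertex $i$ also receives a *colour*: the vector $x$ if $i\le j$, and the vector $y$ if $i>j$.

Let $V_i$ be the span of the vectors received by $i$, and put $r_j(S)=\dim V_S$.

*Case 1: $S$ contains $0$ or both ends of a diagonal.* Then $x,y\in V_S$. So $V_S$ has a basis consisting of $x$, $y$, and the vectors $x_d,y_d$ for the diagonals $d$ meeting $S$. Hence $r_j(S)=2c(S)+2=h(S)$.

*Case 2: otherwise.* Then $S$ consists of pairwise adjacent vertices. Since $n\ge4$, it is empty, a vertex or a side. Each diagonal has at most one end in $S$, so the $2c(S)$ vectors that $S$ receives from diagonals are linearly independent modulo $\langle x,y\rangle$. Hence
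$$r_j(S)=2c(S)+(\text{number of distinct colours on }S).$$
If $j<n$, the sides with two colours are exactly $e_j$ and $e_n$. If $j=n$, no side has two colours. Either way, the number of colours on $S$ equals $g(S)$ unless $S=e_j$. ∎

**Proof of (a).** If $e_j$ is a union of some of the sets $A_i$, then one of those sets contains $j$, so it equals $\{j\}$ or $e_j$. Different values of $j$ therefore require different sets $A_i$. Since $k<n$, some side $e_j$ is not such a union. By Lemma 2, $h$ and $r_j$ then induce the same function, and it is represented by $V_{A_1},\dots,V_{A_k}$. ∎

**Proof of (b).** For a function $f$ on $2^E$, write $I(S;T)=f(S)+f(T)-f(S\cup T)$, omitting braces around singletons. We claim that every representable $f$ satisfies
$$
I(0;1)-I(1;n)\ \le\ \sum_{i=1}^{n-1}\big(I(0;e_i)-I(0;i+1)\big). \tag{$*$}
$$

Let $W_0,\dots,W_n$ represent $f$, so that $I(S;T)=\dim(W_S\cap W_T)$. Put $P_i=W_0\cap W_i$. Since $P_i+P_{i+1}\subseteq W_0\cap W_{e_i}$, we have
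$$
\dim P_i-\dim(P_i\cap P_{i+1})=\dim(P_i+P_{i+1})-\dim P_{i+1}\le I(0;e_i)-I(0;i+1).
$$
So intersecting any subspace of $P_i$ with $P_{i+1}$ lowers its dimension by at most the $i$-th summand of $(*)$. Start with $P_1$, of dimension $I(0;1)$, and intersect successively with $P_2,\dots,P_n$. The result lies in $W_1\cap W_n$, so its dimension is at most $I(1;n)$. This proves $(*)$.

Now take $f=h$. For every set $S$ of vertices,
$$I(0;S)=2+\big(2c(S)+g(S)\big)-\big(2c(S)+2\big)=g(S).$$
Thus $I(0;1)=1$, and every summand in $(*)$ is $1-1=0$. Since $e_n$ is not a diagonal, $c(e_n)=c(1)+c(n)$, and so
$$I(1;n)=g(1)+g(n)-g(e_n)=0.$$
Hence $(*)$ reads $1\le0$ for $h$. ∎

This completes the proofs of Theorem 1 and Theorem A.

**Remarks.**

1. The proof of $(*)$ also works for $n=3$, where $(*)$ is Ingleton's inequality. So the validity of Ingleton's inequality need not be assumed either.
2. By Lemma 2, $h$ satisfies every valid linear inequality with fewer than $n$ terms, however many variables it has. This includes inequalities that are valid over only one field.

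## 3. The smallest possible ground set

This section is not needed for Theorem A. It shows that one extra vector recovers the result of [4, 7] that new inequalities appear at every number of variables beyond four.

Let $s(S)=1$ if $S$ meets $\{2,\dots,n-1\}$, and $s(S)=0$ otherwise.

**Theorem 3.** *For $n\ge4$, the polymatroid $h'=h+s$ on $n+1$ elements violates $(*)$. Every function induced from $h'$ by $n$ subsets is representable over every field.*

*Proof.* Every term $I(\cdot\,;\cdot)$ in $(*)$ vanishes for $s$, so $h'$ violates $(*)$.

Fix a field and sets $A_1,\dots,A_n\subseteq E$. The function $s$ is representable, and direct sums show that representability over this field is preserved by addition. If some side $e_j$ is not a union of sets $A_i$, then $h'$ induces the same function as $r_j+s$, and we are done.

Otherwise, the count in the proof of (a) shows that each of the $n$ sets $A_i$ is a vertex or a side. It therefore suffices to represent the restriction of $h'$ to $\{1,\dots,n\}$.

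In the arrangement for $r_n$, every $V_i$ contains $x$. The quotients $V_i/\langle x\rangle$ represent a function $q$ with $q(S)=r_n(S)-1$ for nonempty $S$. Case 2 of Lemma 2 gives $r_n(e_n)=h(e_n)-1$. So $h-q$ equals $2$ on $e_n$ and $1$ on all other nonempty sets of vertices.

It follows that $h'-q$ equals $1$ on $\{1\}$ and $\{n\}$, and $2$ on all other nonempty sets of vertices. This function is represented in a plane by assigning distinct lines to $1$ and $n$ and the whole plane to every other vertex. Adding $q$ completes the proof. ∎

Taking $n=4$ gives a five-element polymatroid that satisfies Ingleton's inequality and is not cc-representable. Taking $n=5$ gives a six-element one that also satisfies the DFZ inequalities. Both sizes are optimal: together with the polymatroid axioms, Ingleton's inequality describes the cone on four elements [5], and the Ingleton and DFZ inequalities describe it on five [4].

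## References

1. F. Barahona and A. R. Mahjoub, *On the cut polytope*, Math. Programming 36 (1986), 157–173.
2. J. Benaloh and J. Leichter, *Generalized secret sharing and monotone functions*, CRYPTO '88, Lecture Notes in Comput. Sci. 403, Springer, 1990, 27–35.
3. T. Chan, A. Grant and D. Kern, *Existence of new inequalities for representable polymatroids*, arXiv:0907.5030 (2009).
4. R. Dougherty, C. Freiling and K. Zeger, *Linear rank inequalities on five or more variables*, arXiv:0910.0284 (2009).
5. D. Hammer, A. Romashchenko, A. Shen and N. Vereshchagin, *Inequalities for Shannon entropy and Kolmogorov complexity*, J. Comput. System Sci. 60 (2000), 442–464.
6. A. W. Ingleton, *Representation of matroids*, in Combinatorial Mathematics and its Applications, Academic Press, 1971, 149–167.
7. R. Kinser, *New inequalities for subspace arrangements*, J. Combin. Theory Ser. A 118 (2011), 152–161; arXiv:0905.1519.
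8. D. Mayhew, M. Newman and G. Whittle, *Is the missing axiom of matroid theory lost forever?*, arXiv:1204.3365 (2012).
9. H. Sun, *Linear rank cones are not polyhedral*, arXiv:2612.07556 (2026).
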